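\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Unbounded torus orbits]{Unbounded and locally divergent torus orbits on Hilbert modular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the real diagonal group in $l\ge2$ of the factors of a Hilbert modular space over a number field $K$. We prove that all unbounded $T$-orbits have homogeneous closures exactly when $l\ge3$ and $K$ has no subfield of index two over which the $l$ places all ramify. When such a subfield exists, for instance for CM-fields, we determine the closure of every locally divergent orbit in terms of circles through its endpoints. This removes local divergence from Tomanov's density theorem, corrects that theorem for non-maximal tori, and covers the fields it leaves out. In rank two we construct non-dense orbits whose closures contain uncountably many orbits.

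As an application, we obtain a density theorem for values of binary quadratic forms which includes CM-fields.
\end{abstract}

\maketitle

\section{Introduction}

Margulis \cite{M} conjectured that, in the absence of rank one factors, the orbits of a split torus of dimension at least two on a homogeneous space of finite volume have homogeneous closures. Several counterexamples are known; see \cite{LS}, \cite{T2}, \cite{WW} and the references there. It remains to find out for which actions and which orbits the prediction is right, and what happens otherwise. On Hilbert modular spaces Tomanov \cite{T2} studied this question for locally divergent orbits. We study it for all unbounded orbits.

We first fix the terminology. Let $K$ be a number field with ring of integers $\OO$ and archimedean completions $K_1,\dots,K_r$, where $r\ge2$. Put $A=\prod K_i$, $G_i=\SL(2,K_i)$, $G=\prod G_i$ and $\Gamma=\SL(2,\OO)$, and let $\pi:G\to G/\Gamma$ be the projection. Let $D$ be the diagonal subgroup of $G$. A \emph{torus} is a conjugate of a closed connected subgroup of $D$. Let $T_i\subset G_i$ be the group of diagonal matrices with positive real entries, and put $T_J=\prod_{j\in J}T_j$. We fix $I\subset\{1,\dots,r\}$ with $\#I\ge2$ and write $T=T_I$. The orbit $Tx$ is \emph{unbounded} if its closure is not compact. It is \emph{locally divergent} if the orbit map of $T_i$ at $x$ is proper for every $i\in I$. The full diagonal group $D_I$ of $\prod_{i\in I}G_i$ is the product of $T$ and a compact group, so $\overline{Tx}$ determines $\overline{D_Ix}$. In this setting Margulis' conjecture reads as follows.

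\medskip

\textbf{Conjecture A.} The closure of every $T$-orbit is homogeneous, that is, an orbit of a closed subgroup containing $T$.

\medskip

Tomanov proved that for $\#I=2$ the closure of a locally divergent $D_I$-orbit is a finite union of orbits of tori, and in general is not homogeneous \cite[Theorem 1.1]{T2}. For $\#I\ge3$ and $K$ not a CM-field, \cite[Theorem 1.5]{T2} asserts that such an orbit is dense unless its closure is an orbit of a torus. For CM-fields he gave a non-homogeneous example \cite[Theorem 1.8]{T2}, but no classification. The sequel \cite{T3} treats maximal tori in other groups. It also assumes local divergence, and CM-fields again appear only in examples.

The relevant arithmetic condition turns out to depend on $I$ as well as on $K$. We say that $(K,I)$ is \emph{of CM type} if $K$ has a subfield $F$ of index two such that every $i\in I$ is a complex place lying over a real place of $F$. This subfield is unique. \emph{If $(K,I)$ is not of CM type we put $F=K$.} Let $A_F=F\otimes\R\subset A$. A \emph{circle} is a subset $C=h\PP^1(F)$ of $\PP^1(K)$, where $h\in\GL(2,K)$, and we put
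$$H_C=h\,\SL(2,A_F)\,h^{-1}\subset G .$$
Three distinct points of $\PP^1(K)$ lie on exactly one circle. A point of $\PP^1(K_i)$, $i\in I$, is said to lie on $C$ if it is in the closure of $C$. It is called \emph{rational} if it is in $\PP^1(K)$.

The \emph{endpoints} of $g=(g_i)\in G$ are the points
$$p_i^+=g_i^{-1}(0),\qquad p_i^-=g_i^{-1}(\infty)\qquad(i\in I)$$
of $\PP^1(K_i)$. The orbit $T_i\pi(g)$ is divergent if and only if $p_i^+$ and $p_i^-$ are rational (\cite{T1}, \cite[Theorem 2.1(b)]{T2}). We call $T\pi(g)$ \emph{standard} if all the pairs $\{p_i^+,p_i^-\}$ are equal to one pair of rational points. If all endpoints of $g$ lie on $C$, then $gH_C\pi(e)$ is a closed $T$-invariant orbit of a conjugate of $\SL(2,A_F)$. We call it a \emph{circular orbit}. When $F=K$ the only circular orbit is $G/\Gamma$.

\begin{thm}\label{thm1}
Let $\#I\ge3$ and let $Tx$ be unbounded. Then either $Tx$ is standard and its closure is an orbit of a torus, or $\overline{Tx}$ contains a circular orbit. In particular, if $(K,I)$ is not of CM type, every unbounded non-standard orbit is dense.
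\end{thm}

\begin{cor}\label{cor1}
Conjecture A holds for all unbounded $T$-orbits if and only if $\#I\ge3$ and $(K,I)$ is not of CM type.
\end{cor}

For locally divergent orbits we obtain a complete answer over every number field.

\begin{thm}\label{thm2}
Let $\#I\ge3$ and let $x=\pi(g)$ have a locally divergent, non-standard orbit.
\begin{enumerate}
\item[(a)] If all endpoints of $g$ lie on a circle $C$, then $\overline{Tx}=gH_C\pi(e)$.
\item[(b)] Suppose that they do not, and that either $\#I=3$ or all but one of the pairs $\{p_i^+,p_i^-\}$ coincide. Then $\overline{Tx}$ is nowhere dense and not homogeneous. It is the union of $Tx$, finitely many sets $T\mathcal S$ with $\mathcal S$ a closed orbit of a torus, and between one and eight circular orbits.
\item[(c)] In all other cases $Tx$ is dense.
\end{enumerate}
\end{thm}

The pieces in (b) are given explicitly by Proposition \ref{faces}. To decide density, two divergent directions are enough. A \emph{transversal} is a family $(p_i^{\eps_i})_{i\in I}$ with $\eps\in\{+,-\}^I$.

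\begin{thm}\label{thm3}
Let $\#I\ge3$, let $(K,I)$ be of CM type, and suppose that $T_i\pi(g)$ is divergent for at least two $i\in I$. Then $T\pi(g)$ is dense if and only if some transversal lies on no circle.
\end{thm}

These results show that \cite[Theorem 1.5]{T2} needs a correction for non-maximal tori. Let $F$ be a totally real quartic field, let $\theta^2\in F$ be negative at exactly three places, and let $I=\{1,2,3\}$ be the set of complex places of $K=F(\theta)$. Then $K$ is not a CM-field, but by Theorem \ref{thm2} no locally divergent orbit of $T$ or of $D_I$ is dense. For instance, $g=\bigl(e,e,\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),e,e\bigr)$ lies in $\SL(2,A_F)$, and $\overline{T\pi(g)}=\SL(2,A_F)\pi(e)$. The difficulty is in Step 1 of the proof of \cite[Proposition 5.1]{T2}, where a statement about the whole unit group is applied to a smaller group. A field of this kind appears for a similar reason in \cite[\S1.6]{W}. The statements of \cite{T2} for totally real fields and for $I=\{1,\dots,r\}$ are not affected.

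In rank two the situation is the opposite. The finiteness in \cite[Theorem 1.1]{T2} is lost as soon as one of the four endpoints may be irrational.

\begin{thm}\label{thm4}
Let $r=2$. There exists $g\in G$ with three rational endpoints such that $\overline{D\pi(g)}$ is a proper subset of $G/\Gamma$ consisting of uncountably many $D$-orbits.
\end{thm}

Conjecture B of \cite{T2} concerns a maximal split torus, under the hypothesis that all semisimple subgroups of full real rank act minimally. It predicts that the boundary of a non-dense orbit lies in finitely many closed orbits of proper reductive subgroups containing the torus. Z.~W.~Wang and Wei \cite{WW} disproved the version without that hypothesis on $\mathrm{Sp}(2m,\R)/\mathrm{Sp}(2m,\Z)$. Theorem \ref{thm4} disproves the conjecture as stated, for every real quadratic field (see \S\ref{ranktwo}).

Our application extends \cite[Theorem 1.10(a)]{T2} to CM-fields and to forms with arbitrary coefficients. For $\alpha\in A$ put $\Nm(\alpha)=\prod|\alpha_i|^{\delta_i}$, where $\delta_i=[K_i:\R]$ and $|\cdot|$ is the usual absolute value.

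\begin{thm}\label{thm5}
Let $r\ge3$ and $f=(f_i)\in A[X,Y]$, where each $f_i$ is a product of two independent linear forms over $K_i$. Suppose that $f$ is not an $A^*$-multiple of a form over $K$ and that
$$\inf\{\Nm(f(v)):0\ne v\in\OO^2\}=0.$$
Then $f(\OO^2)$ is dense in $A$.
\end{thm}

The paper is organised as follows. In \S2 we collect facts on horospheres and units. The one deep input is Z.~Wang's non-hyperbolic extension \cite{W} of Berend's theorem \cite{B}. In \S3 we compute the limit set of an orbit along each face of an orthant, refining an argument with units from \cite[\S5]{T2}. Theorem \ref{thm1} is proved in \S4 by moving the orbit onto a compact horosphere and then using an isolation argument in the manner of \cite{CS} and \cite{LWe}. Rigidity on tori has been used in related ways in \cite{EK} and \cite{LS}. In \S5 we deduce Theorems \ref{thm2} and \ref{thm3}. The contrast there between $\#I=3$ and $\#I>3$ has a toral counterpart in \cite{LWa}. Theorems \ref{thm4} and \ref{thm5} are proved in \S6 and \S7. Bounded orbits are not classified here; see \S8.

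\section{Preliminaries}

\subsection{Notation}
We regard $K_i$ and $A_J=\prod_{j\in J}K_j$ as subsets of $A$, and $\R^J$ as a subspace of $\R^r$, with basis $(\ee_j)$. The complement of $J$ in $\{1,\dots,r\}$ is $J^c$. The $i$-th coordinate of $c\in K\subset A$ is $c_i$. Put $G_K=\SL(2,K)$ and
$$d(\xi)=\begin{pmatrix}\xi&0\\0&\xi^{-1}\end{pmatrix},\quad
u^+(\alpha)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\quad
u^-(\alpha)=\begin{pmatrix}1&0\\\alpha&1\end{pmatrix},$$
and $a(t)=d(e^{t_1},\dots,e^{t_r})$. Let $M$ be the maximal compact subgroup of $D$. Let $\NN_J$ be the normalizer of $T_J$ in $G$. It consists of the elements whose components in $J$ are diagonal or antidiagonal. Thus $T\pi(g)$ is standard if and only if $g\in\NN_IG_K$.

For $w\in A^2$ put $\hgt(w)=\prod\|w_i\|^{\delta_i}$, with the maximum norm. By Mahler's criterion, $\pi(g_n)\to\infty$ if and only if $\hgt(g_nv_n)\to0$ for some non-zero $v_n\in\OO^2$.

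In \S\S2--5 we allow $\Gamma$ to be any subgroup of $G_K$ commensurable with $\SL(2,\OO)$. This permits a \emph{change of cusp}: for $h\in G_K$ we may replace $(g,\Gamma)$ by $(gh,h^{-1}\Gamma h)$. The corresponding map of quotients is a $G$-equivariant homeomorphism, and it moves endpoints and circles by $h^{-1}$.

The set $\Lambda=\{\alpha\in K:u^+(\alpha)\in\Gamma\}$ is a lattice in $A$, and we identify $u^+(A)\pi(e)$ with $A/\Lambda$. Fix a torsion-free subgroup $E_K$ of finite index in $\OO^*$ with $d(E_K)\subset\Gamma$, and let $E$ be the group of squares of the elements of $E_K\cap F$. Then
\begin{equation}\label{units}
d(\xi)u^+(\alpha)\pi(e)=u^+(\xi^2\alpha)\pi(e)\qquad(\xi\in E_K).
\end{equation}

Write $\log\xi=(\log|\xi_i|)_i$. For a subfield $F'\subset K$ let $L_{F'}$ be the space of $s\in\R^r$ such that $\sum\delta_is_i=0$, and $s_i=s_j$ whenever $i$ and $j$ lie over the same place of $F'$. By Dirichlet's theorem, $\log E_K$ is a lattice in $L_K$ and $\log E$ is a lattice in $L_F$. Each $i\in I$ is the only place of $K$ over its restriction to $F$. Hence $L_I=L_K\cap\R^I$ is contained in $L_F$, and $A_F\supset\R^I$.

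The orbit $D\pi(e)$ is closed and homeomorphic to the Lie group $D/(D\cap\Gamma)$. So $\overline{T_J\pi(e)}$ is an orbit of a torus, and therefore so is the closure of a standard orbit (cf.\ \cite[Proposition 2.2]{T2}).

\subsection{Horospheres}
For $c\in K^*$ let $H_c=H_C$, where $C=cF\cup\{\infty\}$. These are the circles through $0$ and $\infty$. The group $H_c$ contains $T$ and $u^+(cA_F)$. As $H_c\cap\Gamma$ is an irreducible lattice in $H_c$, the orbit $H_c\pi(e)$ is closed. By the Howe--Moore theorem \cite{HM}, the actions of $H_c$ on $H_c\pi(e)$ and of $G$ on $G/\Gamma$ are mixing.

\begin{lem}\label{horo}
Let $\emptyset\ne J\subset I$ and let $Z\subset G/\Gamma$ be closed and $T_J$-invariant.
\begin{enumerate}
\item[(a)] If $Z\supset u^+(cA_F)\pi(e)$, then $Z\supset H_c\pi(e)$.
\item[(b)] If $MZ\supset u^+(A)\pi(e)$, then $Z=G/\Gamma$.
\end{enumerate}
\end{lem}

{\bf Proof.} (a) Let $a_n=a(n\ee_j)$, where $j\in J$. The lower triangular subgroup of $H_c$ has arbitrarily small open neighbourhoods $V$ of $e$ with $a_nVa_n^{-1}\subset V$ for all $n\ge0$. The set $Vu^+(cA_F)\pi(e)$ is open in $H_c\pi(e)$, and its translate by $a_n$ lies in $VZ$. By mixing, $VZ$ meets every non-empty open subset of $H_c\pi(e)$. Now let $V$ shrink.

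(b) The same argument, applied to $G$ and $MZ$, gives $MZ=G/\Gamma$. Some point has a dense $T_J$-orbit, and this point lies in $mZ$ for some $m\in M$. Hence $mZ=G/\Gamma$. \qed

\medskip

By the last argument, $Tx$ is dense if and only if $D_Ix$ is dense.

\begin{lem}\label{lines}
Let $F\ne K$, $i\in I$, $z\in K_i^*$ and $c\in K^*$.
\begin{enumerate}
\item[(a)] If $z\in\R c_i$, the closure of $\R z$ in $A/\Lambda$ is the image of $cA_F$.
\item[(b)] If $z\notin\R c_i$, then $\R z+cA_F$ is dense in $A/\Lambda$.
\item[(c)] If $z\notin\R c_i$ for every $c\in K^*$, then $\R z$ is dense in $A/\Lambda$.
\end{enumerate}
\end{lem}

{\bf Proof.} By duality, the closure in $A/\Lambda$ of a real subspace $V\subset A$ is the image of the annihilator of $V^\perp=\{y\in K:\Tr(yV)=0\}$. Choose $\theta\in K^*$ with $\Tr_{K/F}\theta=0$. Then $\theta_i$ is purely imaginary and $(cA_F)^\perp=\theta c^{-1}F$. The set $(\R z)^\perp=\{y\in K:\operatorname{Re}(y_iz)=0\}$ is a proper $F$-subspace of $K$, so its dimension is at most one. It contains $\theta c^{-1}$ if and only if $z\in\R c_i$. All three assertions follow. \qed

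\subsection{Two propositions on units}
We use the following form of \cite[Theorem 1.8]{W}, numbered as in the arXiv version.

\begin{thm}[Z.~Wang]\label{wang}
Let $F$ be a number field, $\Lambda_0$ a fractional ideal of $F$, and $\mathcal E$ a free abelian group of units of $F$ of rank $\rho$. For an archimedean place $j$ of $F$ let $\lambda_j(\xi)=\log|\xi_j|$, $\xi\in\mathcal E$. Let $S$ be a set of archimedean places such that:
\begin{enumerate}
\item[(i)] the real span of the $\lambda_j$, $j\in S$, has dimension at most $\rho-2$ and contains no $\lambda_i$ with $i\notin S$;
\item[(ii)] for every $\epsilon>0$ there is $\xi\in\mathcal E$ with $|\lambda_j(\xi)|<\epsilon$ for all $j\in S$, no positive power of which lies in a proper subfield of $F$.
\end{enumerate}
If $\alpha\in F\otimes\R$ is not in $F+\prod_{j\in S}F_j$, then for every $\epsilon>0$ the set
$$\{\xi\alpha:\xi\in\mathcal E,\ |\lambda_j(\xi)|<\epsilon\text{ for all }j\in S\}$$
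is dense in $(F\otimes\R)/\Lambda_0$.
\end{thm}

\begin{prop}\label{berend}
Let $\#I\ge3$, let $\Lambda_0$ be a fractional ideal of $F$, and let $\alpha\in A_F$ be outside $F+(A_F\cap A_{I^c})$. For every $\beta\in A_F/\Lambda_0$ there are $\xi_n\in E$ such that $\xi_n^2\alpha\to\beta$ and $|\xi_{n,j}|\to1$ for all $j\notin I$.
\end{prop}

{\bf Proof.} We apply Theorem \ref{wang} to $\mathcal E=\{\xi^2:\xi\in E\}$ and to the set $S$ of places of $F$ not lying below $I$. If $F$ has $r_F$ archimedean places, then $\rho=r_F-1$ and $\#S=r_F-\#I$. The only linear relation among the $\lambda_j$ is the product formula, which involves all of them. This gives (i).

To check (ii), let $F'$ be a proper subfield of $F$ and suppose that $L_I\subset L_{F'}$. For each $i\in I$ some vector of $L_I$ has its only positive coordinate at $i$. So $i$ is the only place of $K$ over its restriction to $F'$, and $[K:F']$ equals the local degree at $i$. Hence $[K:F']=2$, and every $i\in I$ is a complex place over a real place of $F'$. Then $F'=F$ by the definition of $F$, a contradiction.

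There are finitely many subfields, so some $s\in L_I$ lies in none of these spaces $L_{F'}$. Since $L_F/\log\mathcal E$ is compact, there are integers $m_n\to\infty$ and $\xi_n\in\mathcal E$ with $\log\xi_n-m_ns\to0$. For large $n$ the vector $\log\xi_n$ lies in no $L_{F'}$, so no positive power of $\xi_n$ lies in a proper subfield of $F$. This proves (ii). \qed

\medskip

The next proposition adapts Steps 1--3 in the proof of \cite[Proposition 5.1]{T2}.

\begin{prop}\label{segment}
Let $F\ne K$, $J=\{1,2,3\}\subset I$ and $z\in K_3^*$. Let $V_z$ be the closure of $\R z$ in $A/\Lambda$. For every $\beta\in V_z$ there are $t_n\in\R^J$ such that $t_{n,3}\to+\infty$ and $a(t_n)u^+(z)\pi(e)\to u^+(\beta)\pi(e)$.
\end{prop}

{\bf Proof.} The elements of $E$ are real and positive at the places of $I$. Let $P$ be the closure of the projection of $E$ to $\prod_{j\ne1,2}K_j^*$. The projection is injective. Infinitely many $\xi\in E$ have $\log\xi$ within a fixed distance of the line $\R(\ee_1-\ee_2)\subset L_F$, and their projections lie in a compact set. So the Lie group $P$ is not discrete. Its identity component is open, hence contains the projection of some $\xi\ne1$, and then $\xi_3\ne1$. Thus $P$ contains a one-parameter subgroup $\eta(s)$ with $\eta(s)_3=e^s$.

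Next choose elements of $E$ whose logarithms are within a fixed distance of $n(\ee_3-\ee_1)$. Along a subsequence their coordinates outside $J$ converge to non-zero limits. Taking quotients of far apart terms, we get $\zeta_n\in E$ with $\zeta_{n,3}\to+\infty$ and $\zeta_{n,j}\to1$ for $j\notin J$.

For fixed $s_0>0$ the set $\{\zeta_{n,3}^2e^{2s}z:|s|\le s_0\}$ is a segment of $\R z$ whose length tends to infinity. A linear flow is minimal on its orbit closure, so these segments become arbitrarily dense in $V_z$. Hence there are $s_n\to0$ with $\zeta_{n,3}^2e^{2s_n}z\to\beta$. Approximating $\zeta_n\eta(s_n)\in P$ closely enough by elements of $E$, we obtain $\xi_n\in E$ with
$$\xi_n^2z\to\beta,\qquad\xi_{n,3}\to+\infty,\qquad\xi_{n,j}\to1\quad(j\notin J).$$
Then $a(t_n)=c_nd(\xi_n)$ with $t_n\in\R^J$ and $c_n\to e$. It remains to apply \eqref{units}. \qed

\section{Accumulation points along faces}

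A \emph{face} is a pair $(J,\eps)$ with $J\subset I$ and $\eps\in\{+,-\}^J$. Let $\Omega_{J,\eps}(x)$ be the set of limits of convergent sequences $a(t_n)x$, where $t_n\in\R^J$ and $\eps_jt_{n,j}\to+\infty$ for all $j\in J$. For $J=\emptyset$ this is $\{x\}$. The set $\Omega_{J,\eps}(x)$ is closed and $T_J$-invariant. Passing to subsequences, we see that
\begin{equation}\label{union}
\overline{Tx}=\bigcup_{(J,\eps)}T\,\Omega_{J,\eps}(x).
\end{equation}
We use three further properties.
\begin{enumerate}
\item[($\Omega1$)] The group $U_{J,\eps}=\prod_{j\in J}u^{-\eps_j}(K_j)$ is contracted along the face. So $\Omega_{J,\eps}(ux)=\Omega_{J,\eps}(x)$ for $u\in U_{J,\eps}$. Left multiplication by $U_{J,\eps}$ fixes the endpoints $p_j^{\eps_j}$, $j\in J$, and moves each $p_j^{-\eps_j}$ to any other point.
\item[($\Omega2$)] If $k\in\NN_J$, then $\Omega_{J,\eps'}(kx)=k\,\Omega_{J,\eps}(x)$. Here $\eps'$ differs from $\eps$ at those $j$ for which $k_j$ is antidiagonal.
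\item[($\Omega3$)] Let $J'\subset J$ and $y_n\in\Omega_{J',\eps}(x)$. Let $t_n\in\R^{J\setminus J'}$ satisfy $\eps_jt_{n,j}\to+\infty$ for all $j\in J\setminus J'$. If $a(t_n)y_n\to y$, then $y\in\Omega_{J,\eps}(x)$. This follows by a diagonal argument.
\end{enumerate}

\begin{prop}\label{faces}
Let $F\ne K$ and let $(J,\eps)$ be a face with $J\ne\emptyset$. Put $p_j=p_j^{\eps_j}$ for $j\in J$, and $\Omega=\Omega_{J,\eps}(\pi(g))$.
\begin{enumerate}
\item[(a)] If all the $p_j$ are equal to one rational point, then $\Omega=\emptyset$.
\end{enumerate}
Suppose now that two distinct rational points $q,q'$ occur among the $p_j$.
\begin{enumerate}
\item[(b)] Let all the $p_j$ be in $\{q,q'\}$, and let $g'\in U_{J,\eps}g$ have endpoints $q,q'$ at every $j\in J$. Then $\Omega=\overline{T_J\pi(g')}$, and this is an orbit of a torus.
\item[(c)] Let the $p_j$ lie on a circle $C$, but not all in $\{q,q'\}$. Let $g'\in U_{J,\eps}g$ be any element with both endpoints on $C$ at every $j\in J$. Then $\Omega=g'H_C\pi(e)$.
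\item[(d)] If the $p_j$ lie on no circle, then $\Omega=G/\Gamma$.
\end{enumerate}
\end{prop}

{\bf Proof.} (a) Let $0\ne v\in\OO^2$ represent the common point. Along the face, the components of $a(t)gv$ in $J$ tend to $0$ and the others are constant. Apply Mahler's criterion.

In the other cases we change the cusp and renumber so that $p_1=q=\infty$ and $p_2=q'=0$. We write $\Omega_{J'}$ for the limit set along a subface $J'\subset J$. By ($\Omega1$) and ($\Omega2$), at the cost of translating $\Omega_{J'}$ by an element of $\NN_{J'}$, we can put $g$ in the following \emph{normal form for $J'$}: $g=u^+(\alpha)$ with $\alpha\in A_{J'}$, where $(\alpha_j,\eps_j)=(0,-)$ if $p_j=\infty$, and $(\alpha_j,\eps_j)=(-p_j,+)$ otherwise.

(b) Here $g'\in\NN_J$, so we may assume $g=g'=e$. Both signs occur in $\eps$. Hence there is $t\in\R^J\cap L_K$ with $\eps_jt_j>0$ for all $j\in J$. The group $d(\{\xi\in A^*:\Nm(\xi)=1\})/d(E_K)$ is compact, so $a(nt)\pi(e)\to\pi(e)$ along a subsequence. Thus $\pi(e)\in\Omega$, and $\Omega=\overline{T_J\pi(e)}$.

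For (c) and (d) we may assume $p_3\ne0,\infty$. Let $J'=\{1,2,3\}$. The normal form for $J'$ is $g=u^+(z)$ with $z=-p_3\in K_3^*$. By (b), $\Omega_{\{1,2\}}$ contains $T_{\{1,2\}}\pi(g)$. By Proposition \ref{segment} and ($\Omega3$), $\Omega_{J'}\supset u^+(V_z)\pi(e)$. Lemmas \ref{horo} and \ref{lines} now give the following alternative for the original $g$.
\begin{enumerate}
\item[($*$)] If $p_3\in\R c_3$ for some $c\in K^*$, then $\Omega_{J'}$ contains a translate of $H_c\pi(e)$. Otherwise $\Omega_{J'}=G/\Gamma$.
\end{enumerate}

(c) We have $H_C=H_c$ with $p_3\in\R c_3$. By ($\Omega1$) we may assume $g=g'$. Then $Y=gH_c\pi(e)$ is closed and $T_J$-invariant, so it contains $\Omega_{J'}$ and $\Omega$. By ($*$), $\Omega_{J'}$ contains a closed submanifold of the same dimension as the connected manifold $Y$. Hence $\Omega_{J'}=Y$, and ($\Omega3$) gives $\Omega=Y$.

(d) By ($\Omega3$) it is enough to find a subface whose limit set is $G/\Gamma$. In view of ($*$) we may assume $p_3\in\R c_3$. Some further point, say $p_4$, does not lie on $cF\cup\{\infty\}$. Put $g$ in normal form for $J''=\{1,2,3,4\}$. Then $g=u^+(z+w)$ with $z\in\R c_3\subset K_3$ and $w\in K_4\setminus\R c_4$. By (c), $\Omega_{J'}=u^+(w)H_c\pi(e)$. Therefore
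$$a(s\ee_4)\Omega_{J'}=u^+(e^{2s}w)H_c\pi(e)\supset u^+(e^{2s}w+cA_F)\pi(e).$$
By Lemma \ref{lines}(b) the line $\R w$ is dense in the compact torus $A/(\Lambda+cA_F)$, and hence so is each of its half-lines. Letting $s\to+\infty$ and using ($\Omega3$), we get $\Omega_{J''}\supset u^+(A)\pi(e)$. Lemma \ref{horo}(b) completes the proof. \qed

\section{Proof of Theorem \ref{thm1}}

Let $x=\pi(g)$ have an unbounded non-standard orbit, and put $Z=\overline{Tx}$. The hypothesis and the conclusion are unaffected by a change of cusp, and by replacing $x$ with $kx$ for $k\in\NN_I$. The assertion of each of Steps 1--3 is to be understood after such replacements.

\medskip

{\it Step 1: $Z$ contains a point $u^+(\alpha)\pi(e)$.} Let $\mathbf v=(1,0)^t$. There are $a_n\in T$ and non-zero $v_n\in\OO^2$ with $\hgt(a_ngv_n)\to0$. The group $\Gamma$ has finitely many orbits on $\PP^1(K)$. So, along a subsequence, $v_n=\kappa_n\gamma_nh\mathbf v$ with $\kappa_n\in K^*$, $\gamma_n\in\Gamma$ and a fixed $h\in G_K$. The $\kappa_n$ lie in a fixed fractional ideal, so $\Nm(\kappa_n)$ is bounded below. After a change of cusp we therefore have $\hgt(w_n)\to0$, where $w_n=a_ng\gamma_n\mathbf v$.

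Replacing $\gamma_n$ by $\gamma_nd(\xi_n)$, with $\xi_n\in E_K$, multiplies $w_n$ by $\xi_n$. So we may assume that $w_{n,i}\to0$ for $i\in I$, and that $\|w_{n,j}\|$ is bounded above and away from $0$ for $j\notin I$. Now modify $a_n$ so that, for each $i\in I$, the larger coordinate of $w_{n,i}$ acquires modulus $1$. The product of the two coordinates is unchanged, so the other one tends to $0$.

Along a subsequence we get $w_n\to k\mathbf v$ with $k\in\NN_I$. Choose $k_n\to k$ in $G$ with $k_n\mathbf v=w_n$. Then $a_ng\gamma_n=k_nu^+(\alpha_n)$ for some $\alpha_n\in A$. Since $A/\Lambda$ is compact, $Z$ contains a point $ku^+(\alpha)\pi(e)$.

\medskip

{\it Step 2: $Z$ contains $\pi(e)$.} Let $(b_\nu)$ be a basis of $K$ over $F$; it has one or two elements. Write $\alpha=\sum b_\nu\alpha^{(\nu)}$ with $\alpha^{(\nu)}\in A_F$. Choose a fractional ideal $\Lambda_0$ of $F$ with $\bigoplus b_\nu\Lambda_0\subset\Lambda$. We make the coordinates $\alpha^{(\nu)}$ zero one after the other.

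Suppose that $\alpha^{(\nu)}=q+v$ with $q\in F$ and $v\in A_{I^c}$. Then we translate $x$ by $u^+(-b_\nu v)\in\NN_I$ and change the cusp by $u^+(-b_\nu q)$.

Otherwise Proposition \ref{berend} gives $\xi_n\in E$ with $\xi_n^2\alpha^{(\nu)}\to0$ in $A_F/\Lambda_0$ and $|\xi_{n,j}|\to1$ for $j\notin I$. We pass to a subsequence along which the other coordinate, if there is one, converges too. By \eqref{units} the limit point lies in $mZ$ for some $m\in M$, and we replace $x$ by $mx$.

In both cases a coordinate which was already zero remains zero.

\medskip

{\it Step 3: $Z$ contains $u^+(z)\pi(e)$ for some $i\in I$ and $z\in K_i^*$.} By Step 2 there are $a_n\in T$ and $h_n\to e$ in $G$ with $a_nx=h_n\pi(e)$. Let $\alpha_n,\beta_n\in A$ be the upper right and lower left entries of $h_n$, and put
$$\mu_n=\max_{i\in I}\ \max(|\alpha_{n,i}|,|\beta_{n,i}|)^{\delta_i}.$$
Then $\mu_n\to0$. Also $\mu_n>0$, since otherwise $h_n\in\NN_I$ and the orbit would be standard. Conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in\NN_I\cap G_K$ interchanges the two entries up to sign. So we may assume that $1\in I$ and $\mu_n=|\alpha_{n,1}|^{\delta_1}$ for all $n$.

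Define $s_n\in L_I$ by
$$2\delta_1s_{n,1}=-\log\mu_n,\qquad2\delta_is_{n,i}=\frac{\log\mu_n}{\#I-1}\quad(i\in I,\ i\ne1).$$
Choose $\xi_n\in E_K$ with $\log\xi_n-s_n$ bounded. Conjugation by $d(\xi_n)$ multiplies $\alpha_n$ by $\xi_n^2$ and $\beta_n$ by $\xi_n^{-2}$, and fixes the diagonal entries. At the place $1$, the entry $\xi_{n,1}^2\alpha_{n,1}$ is bounded above and away from $0$, while $\xi_{n,1}^{-2}\beta_{n,1}\to0$. At the other places $i\in I$, the $\delta_i$-th powers of both off-diagonal entries are $O(\mu_n^{1-1/(\#I-1)})$. This tends to $0$ because $\#I\ge3$. Outside $I$ the elements $\xi_n^{\pm1}$ are bounded.

So, along a subsequence, $d(\xi_n)h_nd(\xi_n)^{-1}\to u^+(z)$ with $z\in K_1^*$. We may also assume $d(\xi_n)\in c_nT$ with $c_n\to c\in D$. Then $u^+(z)\pi(e)=\lim d(\xi_n)a_nx\in cZ$.

\medskip

{\it Step 4: conclusion.} Let $F=K$. An element of $K$ which vanishes at one place is zero, so $z\notin K+A_{I^c}$. Proposition \ref{berend} and \eqref{units} give $MZ\supset u^+(A)\pi(e)$. Hence $Z=G/\Gamma$ by Lemma \ref{horo}(b).

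Let $F\ne K$. Proposition \ref{segment} and Lemma \ref{lines} give $Z\supset u^+(cA_F)\pi(e)$ for some $c\in K^*$. By Lemma \ref{horo}(a), $Z$ contains the circular orbit $H_c\pi(e)$. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3} and Corollary \ref{cor1}}

\subsection{Proof of Theorem \ref{thm3}}
Suppose that every transversal lies on a circle. Fix $\eps\in\{+,-\}^I$, and let $C$ be a circle through the corresponding transversal. Choose $g'\in U_{I,\eps}g$ with all endpoints on $C$, and put $Y=g'H_C\pi(e)$. There is a compact set $B\subset U_{I,\eps}$ such that $a(t)\pi(g)\in BY$ whenever $t\in\R^I$ and all $\eps_it_i\ge0$. The set $BY$ is closed. It has measure zero, because
$$\dim U_{I,\eps}+\dim H_C\le[K:\Q]+\tfrac32[K:\Q]<\dim G.$$
So $\overline{T\pi(g)}$ has measure zero.

Conversely, suppose that $(p_i^{\eps_i})$ lies on no circle and that $p_1^\pm,p_2^\pm$ are rational. If $p_1^{\eps_1}=p_2^{\eps_2}$, we change the sign of $\eps_2$. The new transversal still lies on no circle, and it contains two distinct rational points. Apply Proposition \ref{faces}(d). \qed

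\subsection{Proof of Theorem \ref{thm2}}
If $F=K$, we are in case (a) and Theorem \ref{thm1} applies. Let $F\ne K$. Since the orbit is not standard, there are three pairs $\{p_i^+,p_i^-\}$ which are not all equal. By Hall's marriage theorem they have distinct representatives. So some face carries three distinct points.

(a) The set $gH_C\pi(e)$ is closed, is $T$-invariant and contains $x$. By Proposition \ref{faces}(c), with $g'=g$, it is the limit set along the face just found.

(b) Every face carries at most three distinct points. By \eqref{union} and Proposition \ref{faces}, $\overline{Tx}$ is the union of three kinds of sets:
\begin{itemize}
\item the orbit $Tx$;
\item the sets $T_{I\setminus J}\overline{T_J\pi(g')}$, for the faces with two distinct points;
\item the sets $Tg'H_C\pi(e)$, for the faces with three distinct points.
\end{itemize}
If $\#I=3$, faces of the last kind have $J=I$. So there are at most eight of them, and they give circular orbits. Now let all pairs but the $l$-th coincide. A face of the last kind contains $l$, and its circle passes through the common pair and through $p_l^{\eps_l}$. We can take $g'$ to differ from $g$ only at $l$. This gives at most two sets, and again they are circular orbits.

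Let $Y$ be the union of these circular orbits. It is closed and non-empty, and has dimension $\frac32[K:\Q]$. The other pieces are covered by countably many submanifolds of dimension at most $\#I-2+[K:\Q]<\frac32[K:\Q]$. In particular $\overline{Tx}$ is nowhere dense.

Next, $x\notin Y$. Indeed, if $g\in g'H_C\gamma$ with $\gamma\in\Gamma$, then all endpoints of $g$ lie on $\gamma^{-1}C$. If $\overline{Tx}$ were homogeneous, it would be a manifold of dimension at least $\frac32[K:\Q]$. Its non-empty open subset $\overline{Tx}\setminus Y$ would be covered by countably many submanifolds of smaller dimension, which is impossible.

(c) By Theorem \ref{thm3} it suffices to show that we are in case (a) or (b) whenever every transversal lies on a circle.

Suppose that some transversal contains four distinct points, and let $C$ be its circle. Changing one sign keeps at least three of these points, so the new point lies on $C$ too. Thus we are in case (a).

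Otherwise the bipartite graph joining each $i\in I$ to $p_i^+$ and $p_i^-$ has no matching of size four. By K\"onig's theorem there are $k\le3$ points and at most $3-k$ indices such that the pair of every other index consists of two of those $k$ points. If $k=3$, all endpoints lie on a circle. If $k=2$, all but at most one of the pairs coincide. If $k\le1$, there is no other index, so $\#I=3$. \qed

\subsection{Proof of Corollary \ref{cor1}}
Sufficiency is Theorem \ref{thm1}. For $\#I=2$ there are locally divergent orbits with non-homogeneous closures, by \cite[Corollaries 1.2 and 1.9]{T2}. For $\#I\ge3$ and $F\ne K$, take all pairs but one equal to $\{0,\infty\}$, and the last equal to $\{1,\theta\}$ with $\theta\in K\setminus F$. Theorem \ref{thm2}(b) applies. \qed

\section{Orbits in rank two}\label{ranktwo}

From now on $\Gamma=\SL(2,\OO)$, and $f_0(X,Y)=XY$. Put
$$\Phi_n(X)=\prod_{j=0}^{n-1}\bigl(1+X^{4^j}\bigr),\qquad\Phi=\lim_n\Phi_n .$$
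Continued fractions of such products were studied by Mend\`es France and van der Poorten \cite{MP}. We need the whole Pad\'e table, whose relation with diagonal orbits over function fields underlies \cite{ANL}.

\subsection{Pad\'e approximants with small coefficients}
For $0<\rho\le\frac14$ let
$$B(\rho)=\prod_{j\ge0}\frac{1+\rho^{4^j}}{1-\rho^{4^j}}<2 .$$
For $R=\sum r_kX^k\in\Z[X^{\pm1}]$ let $\ord R$ and $\deg R$ be its least and greatest exponents, with $\ord0=+\infty$ and $\deg0=-\infty$. Call $R$ \emph{tame} if $R=0$, or if for all $0<\rho\le\frac14$
\begin{equation}\label{tame}
\sum_k|r_k|\rho^{k-\ord R}\le B(\rho)\quad\text{and}\quad\sum_k|r_k|\rho^{\deg R-k}\le B(\rho).
\end{equation}
If $R\ne0$ is tame, then $0<|R(\zeta)|\le2|\zeta|^{\ord R}$ for $0<|\zeta|\le\frac14$, and $|R(\zeta)|\le2|\zeta|^{\deg R}$ for $|\zeta|\ge4$.

For $\mathbf m\in\Z^4$ put $\chi(\mathbf m)=m_3+m_4-m_1-m_2+2$. An \emph{$\mathbf m$-approximant} to $\Phi_n$ is a pair $(P,Q)\ne(0,0)$ such that $P$, $Q$ and $P-\Phi_nQ$ are tame and
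$$\ord(P-\Phi_nQ)\ge m_1,\quad\ord Q\ge m_2,\quad\deg P\le m_3,\quad\deg Q\le m_4.$$

\begin{lem}\label{pade}
Let $n\ge0$. If $\chi(\mathbf m)\ge1$, then $\Phi_n$ has an $\mathbf m$-approximant with $Q(1)\in\{0,1\}$. If $\chi(\mathbf m)\ge2$, it has one with $Q(1)=0$.
\end{lem}

{\bf Proof.} Write $\chi=\chi(\mathbf m)$. Let $n=0$, so that $\Phi_0=1$. If $m_1\le m_3$, take $(X^{m_1},0)$. Otherwise at least $\chi$ integers of $[m_2,m_4]$ lie outside the open interval $(m_3,m_1)$. With such exponents take $Q=X^i$ if $\chi=1$, and $Q=X^i-X^j$, $i\ne j$, if $\chi\ge2$. Let $P$ be the sum of the terms of $Q$ of degree at most $m_3$.

Assume the lemma for $n$. We use $\Phi_{n+1}(X)=(1+X)\Phi_n(X^4)$. For $i=0,1,2,3$ put
$$\mathbf m^{(i)}=\Bigl(\Bigl\lceil\frac{m_1-i}4\Bigr\rceil,\Bigl\lceil\frac{m_2-i}4\Bigr\rceil,\Bigl\lfloor\frac{m_3-i}4\Bigr\rfloor,\Bigl\lfloor\frac{m_4+1-i}4\Bigr\rfloor\Bigr).$$
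Since $\sum_i\lceil(m-i)/4\rceil=m$ and $\sum_i\lfloor(m-i)/4\rfloor=m-3$, we have
$$\sum_i\chi(\mathbf m^{(i)})=\chi+1.$$
For each $i$ with $\chi(\mathbf m^{(i)})\ge1$ let $(P_i,Q_i)$ be an $\mathbf m^{(i)}$-approximant to $\Phi_n$ as in the lemma. Put $v_i=X^i\bigl(P_i(X^4),Q_i(X^4)\bigr)$.

If $Q_i(1)=0$ for some $i$, let $(P,\widetilde Q)=v_i$. Otherwise all $\chi(\mathbf m^{(i)})\le1$, so $v_i$ is defined for at least $\chi+1$ values of $i$, and $Q_i(1)=1$ for each of them. Choose two of these values $i\ne j$, of the same parity if $\chi\ge2$, and let
$$(P,\widetilde Q)=v_i-(-1)^{i+j}v_j.$$
In both cases $\widetilde Q(-1)=0$ and $\widetilde Q(1)\in\{0,2\}$, with $\widetilde Q(1)=0$ if $\chi\ge2$. So $Q=\widetilde Q/(1+X)$ lies in $\Z[X^{\pm1}]$ and has the required value at $1$. The exponents in $v_i$ and in $v_j$ are distinct modulo $4$, so $(P,Q)\ne(0,0)$. The conditions on orders and degrees follow from the definition of $\mathbf m^{(i)}$ and the identity $P-\Phi_{n+1}Q=P-\Phi_n(X^4)\widetilde Q$.

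Each of $P$, $\widetilde Q$ and $P-\Phi_{n+1}Q$ is a sum of at most two terms $\pm X^iR(X^4)$ with $R$ tame. Two such non-zero terms have different orders and different degrees. Hence, for each of the three polynomials, both sums in \eqref{tame} are at most $(1+\rho)B(\rho^4)=(1-\rho)B(\rho)$. Division by $1+X$ multiplies these sums by at most $(1-\rho)^{-1}$. So $P$, $Q$ and $P-\Phi_{n+1}Q$ are tame. \qed

\subsection{Proof of Theorem \ref{thm4}}
For $q>0$ let $Z_q$ be the set of points $\pi(h)$ such that $h\OO^2$ contains a vector $w\ne0$ with
\begin{equation}\label{short}
\hgt(w)\le16,\qquad\Nm(f_0(w))\le256/q .
\end{equation}
Both quantities are unchanged by $M$ and by multiplication by units. A unit multiple of a lattice vector of height at most $16$ lies in a fixed ball. Hence $Z_q$ is closed and $M$-invariant.

Choose $h$ such that $\Nm\circ f_0$ does not vanish on $h\OO^2\setminus\{0\}$; almost every $h$ will do. Up to units, this lattice has finitely many vectors of height at most $16$. So $\pi(h)\notin Z_q$ for large $q$.

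Take $z=\xi^2$, where $\xi\in\OO^*$, such that $q=|z_1|^{-\delta_1}=|z_2|^{\delta_2}$ is at least $16$ and $Z_q\ne G/\Gamma$. Put
$$g=\bigl(u^+(-\Phi(z_1)),e\bigr),\qquad g^{(n)}=\bigl(u^+(-\Phi_n(z_1)),e\bigr).$$
The endpoints $p_1^-$, $p_2^+$ and $p_2^-$ of $g$ are rational.

We claim that $a(t)\pi(g^{(n)})\in Z_q$ for all $t$ and $n$. Define $s_i$ by $e^{2\delta_it_i}=q^{s_i}$. There are integers $k_1,k_2$ with odd sum such that $|s_1-k_1|+|s_2-k_2|\le1$. Because the sum is odd, there is $\mathbf m\in\Z^4$ with
$$m_1-m_2=k_1,\qquad m_4-m_3=k_2,\qquad m_3+m_4-m_1-m_2=-1.$$
Let $(P,Q)$ be an $\mathbf m$-approximant to $\Phi_n$. By tameness, $v=(P(z),Q(z))$ is a non-zero vector of $\OO^2$. Put $w=a(t)g^{(n)}v$. The moduli of the two coordinates of $w_1$, raised to the power $\delta_1$, are at most
$$4q^{s_1/2-m_1}\quad\text{and}\quad4q^{-s_1/2-m_2}.$$
Those of $w_2$, raised to the power $\delta_2$, are at most
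$$4q^{s_2/2+m_3}\quad\text{and}\quad4q^{-s_2/2+m_4}.$$
Therefore $\Nm(f_0(w))\le256/q$ and
$$\hgt(w)\le16\,q^{(|s_1-k_1|+|s_2-k_2|-1)/2}\le16 .$$
This is \eqref{short}, and the claim follows. Letting $n\to\infty$, we get $\overline{D\pi(g)}\subset Z_q\ne G/\Gamma$.

It remains to count orbits. Let $\alpha=(\Phi(z_1),0)\in A/\OO$. We have $\Phi=\Phi_n+X^{4^n}\Phi_n+X^{4^{n+1}}\Psi_n$, where $\Psi_n$ is a power series with coefficients $0$ and $1$. Subtracting $z^{-4^n}\Phi_n(z)\in\OO$, we find
$$z^{-4^n}\alpha\equiv\bigl(\Phi_n(z_1)+z_1^{3\cdot4^n}\Psi_n(z_1),\ -z_2^{-4^n}\Phi_n(z_2)\bigr)\pmod{\OO}.$$
Since $\deg\Phi_n<4^n/3$, this tends to $\alpha$. The point $\alpha$ is not periodic under $z$. Indeed, for $m\ne0$ the element $(z^m-1)(\Phi(z_1),0)$ has exactly one non-zero coordinate, so it is not in $\OO$. Thus the closure of $\{z^m\alpha:m\in\Z\}$ has no isolated points, and is uncountable.

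By \eqref{units}, $\overline{D\pi(g)}$ meets $u^+(A)\pi(e)$ in an uncountable set. A single $D$-orbit meets it in a countable set: for given $\beta$, a relation $u^+(-\beta')\,d(\eta)\,u^+(\beta)=\gamma\in\Gamma$ determines $\eta$ and $\beta'$ from $\gamma$. \qed

\medskip

Let $K$ be real quadratic and $T=T_{\{1,2\}}$. The only semisimple subgroup of real rank two is $G$, so the hypothesis of \cite[Conjecture B]{T2} holds. A reductive subgroup containing $T$ either is a finite extension of $T$ or contains some $G_i$. In the second case all its orbits are dense. The conjecture therefore predicts that the closure of a non-dense orbit consists of finitely many $T$-orbits. This is false for the point $\pi(g)$ above.

\section{A number-theoretic application}

{\it We prove Theorem \ref{thm5}.} Let $I=\{1,\dots,r\}$. After multiplying $f$ by an element of $A^*$ we have $f=f_0\circ g$ with $g\in G$. For $v\in\OO^2$,
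$$\inf_{a\in T}\hgt(agv)=\Nm(f(v))^{1/2}.$$
So $T\pi(g)$ is unbounded. It is not standard, because $f$ is not a multiple of a form over $K$. As $f_0$ is $T$-invariant, $\overline{f(\OO^2)}$ contains $f_0(g'\OO^2)$ for every $\pi(g')\in\overline{T\pi(g)}$. If $F=K$, Theorem \ref{thm1} allows every $g'\in G$, and we are done.

Let $K$ be a CM-field. By Theorem \ref{thm1}, $\overline{T\pi(g)}$ contains a circular orbit $g'H_C\pi(e)$. Write $C=h\PP^1(F)$, scaling $h$ so that $v_0=h(1,0)^t\in\OO^2$. The endpoints of $g'$ lie on $C$. Hence $g'h\in\Delta\,\SL(2,A_F)$ for some diagonal $\Delta\in\GL(2,A)$. For $\kappa\in\OO$ we obtain
$$f_0(g'H_C\,\kappa v_0)=\kappa^2(\det\Delta)\,f_0\bigl(\SL(2,A_F)(1,0)^t\bigr)=\kappa^2(\det\Delta)A_F .$$
Since $\Q\subset A_F$, it follows that $\overline{f(\OO^2)}$ contains $(\det\Delta)\kappa^2$ for every $\kappa\in K$. These elements are dense in $A=\C^r$. \qed

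\medskip

The introduction of \cite{T3} reports that density of values of decomposable forms can fail over CM-fields. By Theorem \ref{thm5} this does not happen for binary forms with $K$-rational local factors when $r\ge3$. Note that the proof uses imprimitive vectors.

\section{Concluding remarks}

Two questions are left open. The first is Conjecture A for bounded orbits when $\#I\ge3$ and $(K,I)$ is not of CM type. By Theorem \ref{thm1}, any counterexample in this range must be bounded. This is an analogue of the problem of Cassels and Swinnerton-Dyer \cite{CS}. Our method, which begins in a cusp, says nothing about it.

The second concerns pairs of CM type. For a general unbounded non-standard orbit we have shown only that the closure contains a circular orbit. The first half of the proof of Theorem \ref{thm3} applies to every orbit, so a dense orbit always has a transversal lying on no circle. We have proved the converse only when two of the orbits $T_ix$ diverge, and we do not know whether it holds for all unbounded orbits.

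\begin{thebibliography}{LWa}

\bibitem[ANL]{ANL} F.~Adiceam, E.~Nesharim and F.~Lunnon, \emph{On the $t$-adic Littlewood conjecture}, Duke Math. J. 170 (2021); arXiv:1806.04478.

\bibitem[B]{B} D.~Berend, \emph{Multi-invariant sets on tori}, Trans. Amer. Math. Soc. 280 (1983), 509--532.

\bibitem[CS]{CS} J.~W.~S.~Cassels and H.~P.~F.~Swinnerton-Dyer, \emph{On the product of three homogeneous linear forms and indefinite ternary quadratic forms}, Philos. Trans. Roy. Soc. London Ser. A 248 (1955), 73--96.

\bibitem[EK]{EK} M.~Einsiedler and D.~Kleinbock, \emph{Measure rigidity and $p$-adic Littlewood-type problems}, Compos. Math. 143 (2007), 689--702.

\bibitem[HM]{HM} R.~Howe and C.~C.~Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.

\bibitem[LS]{LS} E.~Lindenstrauss and U.~Shapira, \emph{Homogeneous orbit closures and applications}, Ergodic Theory Dynam. Systems 32 (2012), 785--807.

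\bibitem[LWa]{LWa} E.~Lindenstrauss and Z.~Wang, \emph{Topological self-joinings of Cartan actions by toral automorphisms}, Duke Math. J. 161 (2012); arXiv:1101.0323.

\bibitem[LWe]{LWe} E.~Lindenstrauss and B.~Weiss, \emph{On sets invariant under the action of the diagonal group}, Ergodic Theory Dynam. Systems 21 (2001), 1481--1500.

\bibitem[M]{M} G.~A.~Margulis, \emph{Problems and conjectures in rigidity theory}, in: Mathematics: Frontiers and Perspectives, Amer. Math. Soc., 2000, 161--174.

\bibitem[MP]{MP} M.~Mend\`es France and A.~J.~van der Poorten, \emph{Some explicit continued fraction expansions}, Mathematika 38 (1991), 1--9.

\bibitem[T1]{T1} G.~Tomanov, \emph{Values of decomposable forms at $S$-integral points and orbits of tori on homogeneous spaces}, Duke Math. J. 138 (2007); arXiv:math/0507613.

\bibitem[T2]{T2} G.~Tomanov, \emph{Locally divergent orbits on Hilbert modular spaces}, Int. Math. Res. Not. IMRN (2013), no.~6, 1404--1433; numbering as in arXiv:1012.6006.

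\bibitem[T3]{T3} G.~Tomanov, \emph{Closures of locally divergent orbits of maximal tori and values of homogeneous forms}, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1801.02497.

\bibitem[W]{W} Z.~Wang, \emph{Rigidity of commutative non-hyperbolic actions by toral automorphisms}, Ergodic Theory Dynam. Systems 32 (2012); arXiv:1101.0321.

\bibitem[WW]{WW} Z.~W.~Wang and Y.~Wei, \emph{Inhomogeneous bounded orbits of diagonal groups}, arXiv:2612.46066.

\end{thebibliography}

\end{document}
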